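\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\sD}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
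\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The signature of the Jacobian module and the topology of non-isolated real singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Straten and Warmt attached a Gorenstein module to every one-dimensional almost complete intersection. For a real function of transverse type $A_1$ they conjectured a formula for its signature in terms of the two real Milnor fibres. We determine the signature for all one-dimensional almost complete intersections. For functions, the conjectured formula holds up to an explicit term for each real half-branch of the critical locus. This proves the conjecture, and shows that the transverse types for which the formula always holds are exactly the simple singularities. We then define a self-dual replacement for the module when the critical locus has any dimension, and prove the formula for every holonomic function for which this replacement has finite length. An application to singular real projective hypersurfaces is given.
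\end{abstract}

\section{Introduction}

Since the work of Sylvester and Hermite, real solutions of equations have been counted by signatures of quadratic forms. Let $P=\R\{x_1,\dots,x_n\}$, with maximal ideal $\m$. Let $\ff=(f_1,\dots,f_n)$ be a sequence in $\m$, generating the ideal $J$, and let $Z\subset(\C^n,0)$ be its zero set. For $Z=\{0\}$ the basic result is the following.

\begin{theorem}[Eisenbud--Levine \cite{EL}, Khimshiashvili \cite{Kh}]\label{ELK}
If a linear form $\phi$ on $P/J$ is positive on the Jacobian determinant, then the signature of $\phi(ab)$ is the local degree of $\ff:(\R^n,0)\to(\R^n,0)$.
\end{theorem}

A function $f\in\m^2$ has real Milnor fibres $F_\pm=\{\|x\|\le\epsilon,\ f=\pm\eta\}$, where $0<\eta\ll\epsilon\ll1$. If the critical point is isolated, then \cite{Ar,Kh}
\begin{equation}\label{arnold}
\deg\nabla f=-\widetilde\chi(F_-)=(-1)^{n-1}\widetilde\chi(F_+).
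\end{equation}
In general the last two numbers differ, and we denote their sum by
\[
E(f)=-\widetilde\chi(F_-)+(-1)^{n-1}\widetilde\chi(F_+).
\]

For $\dim Z=1$, van Straten and Warmt \cite{vSW} found a non-degenerate pairing on $M=H^0_\m(P/J)$. Write $\sigma(\ff)$ for its signature, and $\sigma(f)=\sigma(\nabla f)$. They proved
\begin{equation}\label{main}
2\sigma(f)=E(f)
\end{equation}
when $f$ has transverse type $A_1$ and either admits a morsification or depends on three variables. They conjectured that transverse type $A_1$ suffices, and gave a sextic of another transverse type for which \eqref{main} fails. They also asked for the exact range of validity of \eqref{main}, and for the meaning of $\sigma(\ff)$ in general \cite[\S6.2, \S7]{vSW}.

To answer these questions, take generic linear coordinates $(y,t)\in\R^{n-1}\times\R$. Let $b$ be a real half-branch of the critical locus, and let $p\in b$ be close to $0$. The \emph{transverse singularity} $g_b$ is the germ at $p$ of $f|_{t=t(p)}$. The outward derivative $\dot g_b=\partial f/\partial|t|$ defines a class in its Milnor algebra. Let $\delta_b$ be the signature of the form
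\[
(a,a')\longmapsto\Res_p\begin{bmatrix}\dot g_b\,aa'\,dy\\ \partial_1g_b,\dots,\partial_{n-1}g_b\end{bmatrix}
\]
on this algebra. The form is degenerate, and often zero.

\begin{theorem}\label{thmB}
For every $f$ with one-dimensional critical locus,
\[
2\sigma(f)=E(f)+\sum_b\delta_b .
\]
More precisely, with $\iota_b=\deg\nabla g_b$,
\[
-2\widetilde\chi(F_-)=2\sigma(f)+\sum_b(\iota_b-\delta_b),\qquad
2(-1)^{n-1}\widetilde\chi(F_+)=2\sigma(f)-\sum_b(\iota_b+\delta_b).
\]
\end{theorem}

So \eqref{main} holds if and only if $\sum\delta_b=0$. In terms of transverse types the answer is as follows.

\begin{theorem}\label{thmADE}
(i) If all $g_b$ are simple singularities, then \eqref{main} holds. In particular the conjecture of van Straten and Warmt is true.

(ii) Let $g\in\R\{y\}$ have a non-simple critical point of finite Milnor number. Then $g$ has a real $\mu$-constant deformation $G(y,s)$ such that the functions $f_\pm=G(y,\pm t^2)$ have the $t$-axis as critical locus, $E(f_\pm)=0$, and $\sigma(f_\pm)=\pm1$.
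\end{theorem}

Theorem \ref{thmB} comes from an extension of Theorem \ref{ELK} to all maps with $\dim Z=1$. For generic $v\in\R^n$, let $\deg(\ff,v)$ be the sum of the local degrees of $\ff$ at the real solutions of $\ff(x)=\eta v$ with $\|x\|\le\epsilon$, where $0<\eta\ll\epsilon\ll1$. The numbers $\delta_b$ for a map are given in Definition \ref{delta}.

\begin{theorem}\label{thmA}
Suppose that $\dim Z\le1$, and let $v\ne0$ be such that $\ff^{-1}(\C v)$ is a curve, as is the case for generic $v$. Then
\[
2\sigma(\ff)=\deg(\ff,v)+\deg(\ff,-v)+\sum_{b\subset Z}\delta_b .
\]
\end{theorem}

When $\dim Z>1$, the module $H^0_\m(P/J)$ need not be self-dual \cite{vSW,Se}. We replace it by the middle piece $M(\ff)$ of the Koszul complex for Kashiwara's self-dual t-structure. This is a self-dual complex, defined for every $\ff$, and it equals $M$ when $\dim Z\le1$. Whenever its cohomology has finite length, it is a Gorenstein module and has a signature $\sigma(\ff)$.

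Let $r(p)$ be $n$ minus the minimal number of generators of $J$ at $p$. We call $\ff$ \emph{holonomic} if $\dim\{p\in Z: r(p)=r\}\le r$ for all $r$. This is the condition $G_n$ of Artin and Nagata. For $\ff=\nabla f$ it says that $Z$ consists of finitely many strata along which $f$ is analytically trivial, as in \cite{Sa3}, and we then call $f$ holonomic.

\begin{theorem}\label{thmC}
Let $\ff$ be holonomic, with zero set of any dimension, and let $M(\ff)$ have finite length. Then $2\sigma(\ff)=\deg(\ff,v)+\deg(\ff,-v)$ for generic $v$. If $\ff=\nabla f$ with $f\neq0$, then \eqref{main} holds.
\end{theorem}

For example, the hypotheses hold if $f$ is Morse--Bott outside the origin with critical manifolds of odd dimension. They also hold if $n$ is odd and $\{f=0\}$ has normal crossings outside the origin. Neither hypothesis can be dropped (Remark \ref{sharp}). For real projective hypersurfaces we obtain two extensions of the formula of \cite{vSW} for nodal plane curves, one to arbitrary isolated singularities and one to normal crossings (Corollary \ref{proj}).

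Our use of lattices and residues on a curve goes back to Montaldi and van Straten \cite{MvS}. The diagonalisation in Proposition \ref{lattice} is the classical one behind Jantzen's filtration. Giraldo, G\'omez-Mont and Marde\v si\'c \cite{GGM} used that filtration, and forms of the kind defining $\delta_b$, to compute indices of vector fields. The passage from degrees to Euler characteristics rests on a theorem of Dutertre \cite{Du}. Szafraniec \cite{Sz} computes such Euler characteristics in any dimension, from auxiliary functions with isolated critical points.

On the algebraic side, Eisenbud and Ulrich \cite{EU} extended the duality of \cite{vSW} to residual intersections and settled the conjectures of \cite{vSW} on products and socles. Bachmann and Wickelgren \cite{BW} showed that for $\dim Z=1$ the module $M$ represents the Witt-valued Euler class, and asked about larger excess dimension. These papers do not evaluate the local signature.

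Section 2 computes the pairing by residues on a curve and proves Theorem \ref{thmA}. Section 3 constructs $M(\ff)$ and reduces its signature to the same computation. Section 4 treats functions and projective hypersurfaces, and Section 5 lists what remains open.

\section{Residue pairings on a curve}

Zero sets are complex germs. A half-branch of a curve is a connected component of its set of non-zero real points. Generic means outside a subanalytic set of positive codimension.

Put $\Omega^n=P\,dx$ and $\DD=R\Hom_P(-,\Omega^n[n])$. For a bounded complex $X$ of finite $P$-modules, local duality is a natural pairing
\[
\langle\ ,\ \rangle:H^0_\m(X)\times H^0(\DD X)\longrightarrow\R .
\]
By a \emph{form} on $X$ we mean a morphism $X\to\DD X$. Forms can be pulled back along morphisms. Let $K$ be the Koszul complex of $\ff$, with $K_i$ in cohomological degree $-i$. The exterior product gives a form $\theta:K\to\DD K$, which is an isomorphism.

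Let $\dim Z\le1$. By \cite[\S4]{vSW}, the map $\Ext^n_P(P/J,\Omega^n)\to H^0(\DD K)\cong P/J$ is an isomorphism onto $M$. The pairing $B$ of \cite{vSW} is local duality for $P/J$, read through this isomorphism. By naturality,
\begin{equation}\label{B}
B(a,a')=\langle\tilde a,\theta a'\rangle,\qquad\text{where $\tilde a\in H^0_\m(K)$ lifts $a\in M$.}
\end{equation}
The standard identifications used below involve signs that depend only on $n$. We fix them by requiring $\sigma(x_1,\dots,x_n)=1$, as in Theorem \ref{ELK}. (Then $\sigma(x^2y)=-1$, as \eqref{main} requires. This example is listed with the opposite sign in the arXiv version of \cite{vSW}.)

A linear change of the target with positive determinant affects neither signatures nor degrees. So we may assume that $v=(0,\dots,0,1)$. Put $h=f_n$, and let $K'$ be the Koszul complex of $f_1,\dots,f_{n-1}$, with its duality $\theta':K'\cong\DD K'[-1]$.

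For any complex $X$ write $X\langle h\rangle=X\otimes K(h)$, the cone of $h:X\to X$. A morphism $X\to\DD X[-1]$, multiplied with the duality of $K(h)$, gives a form on $X\langle h\rangle$. This construction commutes with pull-back. Applied to $(K',\theta')$ it gives $(K,\theta)$.

Let $C$ be a real curve which is a union of irreducible components of $V(f_1,\dots,f_{n-1})$. Choose a real linear form $t$ with $C\cap\{t=0\}=\{0\}$, and put $V=\R\{t\}$. Let $Q$ be the product of the local rings of $P/(f_1,\dots,f_{n-1})$ at the generic points of $C$. It is a finite algebra over $V[1/t]$. Define $\rho:Q\to V[1/t]$ by
\[
\rho(a)(s)=\sum_{p\in C,\ t(p)=s}\Res_p\begin{bmatrix}a\,dx\\ f_1,\dots,f_{n-1},t-s\end{bmatrix}.
\]
A \emph{lattice} is a finite $P$-submodule $\Lambda\subset Q$ with $\Lambda[1/t]=Q$. It is free over $V$, and its dual lattice is $\Lambda^*=\{u\in Q:\rho(u\Lambda)\subset V\}$.

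We use the following standard facts on duality for the finite map $t$, see \cite{Ha,SS}. The duality $\theta'$ localises to the non-degenerate form $\rho(aa')$ on $Q$. One has $\DD\Lambda[-1]=\Lambda^*$ and $H^1_\m(\Lambda)=Q/\Lambda$. The local duality between $Q/\Lambda$ and $\Lambda^*$ is $\res\rho(ua)$, where $\res$ is the coefficient of $t^{-1}$. Finally, if $C$ is all of $V(f_1,\dots,f_{n-1})$, then $P/(f_1,\dots,f_{n-1})$ is a self-dual lattice.

If $\Lambda\subset\Lambda^*$, this inclusion gives a form on $\Lambda\langle h\rangle$. The long exact sequence of the cone yields
\[
H^0_\m(\Lambda\langle h\rangle)=\{u\in Q:hu\in\Lambda\}/\Lambda .
\]
This group maps to $H^0(\Lambda\langle h\rangle)=\Lambda/h\Lambda$ by $u\mapsto hu$. Hence the recipe \eqref{B} gives the symmetric pairing
\begin{equation}\label{BL}
B_\Lambda(hu,a)=\res\rho(ua)\qquad\text{on }\ H^0_\m(\Lambda/h\Lambda)=(\Lambda\cap hQ)/h\Lambda .
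\end{equation}

\begin{definition}\label{delta}
Let $b$ be a half-branch of $C$, and let $p\in b$ be close to $0$. Then $\delta_b$ is the signature of the form
\[
\beta_p(a,a')=\Res_p\begin{bmatrix}h\,aa'\,dx\\ f_1,\dots,f_{n-1},|t|-|t(p)|\end{bmatrix}
\]
on the real algebra $A_p=\cO_p/(f_1,\dots,f_{n-1},t-t(p))$.
\end{definition}

These forms make an analytic family along $b$, of constant rank near $0$. So $\delta_b$ does not depend on $p$. For $\ff=\nabla f$ and $t=x_n$ it is the number defined in the introduction.

\begin{proposition}\label{lattice}
If $\Lambda\subset\Lambda^*$ and $h\Lambda^*\subset\Lambda$, then $2\sig B_\Lambda=\sum_b\delta_b$, summed over all half-branches of $C$.
\end{proposition}

\begin{proof}
The symmetric form $\rho(huu')$ on $\Lambda^*$ takes values in the discrete valuation ring $V$. So there is a basis $e_i$ of $\Lambda^*$ in which it is diagonal, with entries $c_it^{m_i}$, where $c_i\in\{0,\pm1\}$. Let $e_i^*$ be the dual basis of $\Lambda$. Then $he_i=c_it^{m_i}e_i^*$.

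By \eqref{BL}, $B_\Lambda$ descends to $(\Lambda\cap hQ)/h\Lambda^*$. This space has the basis $t^je_i^*$ with $c_i\ne0$ and $0\le j<m_i$. Different values of $i$ are orthogonal, and
\[
B_\Lambda(t^je_i^*,t^ke_i^*)=c_i\res t^{j+k-m_i}.
\]
The $i$-th block is antidiagonal. Its signature is $c_i$ if $m_i$ is odd, and $0$ otherwise. Thus $2\sig B_\Lambda=s_+-s_-$, where $s_\pm$ is the signature of the diagonal matrix at $t=\pm\eta$.

The fibre of $\Lambda^*$ at $t=\pm\eta$ is the orthogonal sum of the local algebras of the points of $C$ above $\pm\eta$. A pair of conjugate points contributes the real part of a complex bilinear form, which has signature zero. A real point $p$ contributes $\sign t(p)\cdot\beta_p$. Hence $s_+-s_-=\sum\delta_b$.
\end{proof}

\begin{lemma}\label{polar}
If $h\neq0$ on $b$, then $\delta_b$ is the local degree $\deg_p\ff$.
\end{lemma}

\begin{proof}
The linear form $a\mapsto\beta_p(a,1)$ takes the value $h(p)\dim A_p$ on the Jacobian of $(f_1,\dots,f_{n-1},|t|)$. By Theorem \ref{ELK},
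\[
\delta_b=\sign h(p)\cdot\deg_p(f_1,\dots,f_{n-1},|t|).
\]
Near $p$ the real zero set of $f_1,\dots,f_{n-1}$ is $b$. Both $|t|$ and $|h|$ increase strictly along $b$. So a linear homotopy replaces $|t|$ by $|h|=\sign h(p)\cdot h$ without changing the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $C=V(f_1,\dots,f_{n-1})$ and $\Lambda=P/(f_1,\dots,f_{n-1})$. Then $\Lambda=\Lambda^*$, $K\cong\Lambda\langle h\rangle$ and $B=B_\Lambda$. Apply Proposition \ref{lattice}. By Lemma \ref{polar}, the half-branches with $h>0$ contribute $\deg(\ff,v)$, and those with $h<0$ contribute $\deg(\ff,-v)$. The others are the half-branches of $Z$.
\end{proof}

\section{Zero sets of higher dimension}

Let $\sD$ be the bounded derived category of finite $P$-modules. For $c\in\frac12\Z$ put
\[
\sD^{\le c}=\{X:\dim\Supp H^i(X)\le2(c-i)\text{ for all }i\},\qquad\sD^{\ge c}=\DD(\sD^{\le-c}),
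\]
where $\dim\emptyset=-\infty$.

\begin{theorem}[Kashiwara {\cite[\S4]{Ka}}]
For every $c\in\frac12\Z$, the pair $(\sD^{\le c},\sD^{\ge c-1/2})$ is a t-structure on $\sD$.
\end{theorem}

Our index $c$ differs from that of \cite{Ka} by $n/2$. The theorem gives functorial triangles $\tau^{\le c}X\to X\to\tau^{\ge c+1/2}X$. Put $\sD^{[c]}=\sD^{\le c}\cap\sD^{\ge c}$ and $X^{[c]}=\tau^{\le c}\tau^{\ge c}X$. Then $\DD(X^{[c]})=(\DD X)^{[-c]}$. In particular a form on $X$ induces a form on $X^{[0]}$, compatibly with pull-back.

The heart $\cA=\sD^{\ge0}\cap\sD^{\le1/2}$ is abelian. Its cohomology functor $\cH$ fits into exact sequences
\[
0\to X^{[0]}\to\cH X\to X^{[1/2]}\to0 .
\]
So $(\sD^{[0]},\sD^{[1/2]})$ is a torsion pair in $\cA$. Torsion objects are closed under quotients and extensions, and torsion-free objects under subobjects. We need three further facts.

\medskip
(a) The truncations are $P$-linear functors, so they do not enlarge supports. Let $\fp$ be a minimal prime of $\Supp X$, of dimension $s$. If $X\in\sD^{\le c}$, then $H^i(X)_\fp=0$ for $i>c-s/2$. By Matlis duality, if $X\in\sD^{\ge c}$, then $H^i(X)_\fp=0$ for $i<c-s/2$. For any $X$, the localisation $(X^{[c]})_\fp$ is therefore the part of the cohomology of $X_\fp$ in degree $c-s/2$.

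Consequently the components of the support of an object of $\sD^{[0]}$ have even dimension. The objects of $\cA$ supported at $0$ are the modules of finite length. Their subobjects and quotients are again of this kind, being killed by a power of $\m$. An object $X\in\sD^{[1/2]}$ supported on a curve is a Cohen--Macaulay module. Indeed, $H^i(X)$ vanishes for $i>0$ and has finite length for $i<0$, while $H^i_\m(X)=0$ for $i\le0$ by local duality.

(b) The conditions defining $\sD^{\le c}$ and $\sD^{\ge c}$ persist at nearby points. So the formation of $X^{[c]}$ commutes with passage to the local ring at a nearby real or complex point.

(c) Pull-back $\pi^*$ along the projection that forgets $r$ variables satisfies $\DD\pi^*=\pi^*\DD[r]$. It therefore sends $\sD^{\le c}$ to $\sD^{\le c+r/2}$ and $\sD^{\ge c}$ to $\sD^{\ge c+r/2}$.

\begin{definition}
We put $M(\ff)=K^{[0]}$. If it is supported at $0$, then it is a module of finite length, and $\theta$ induces a non-degenerate pairing on it. The signature of this pairing is $\sigma(\ff)$.
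\end{definition}

The pairing is symmetric. Indeed, $\theta$ equals its transpose up to a sign depending only on $n$, and the case $\ff=(x_1,\dots,x_n)$ determines the resulting sign on $M(\ff)$.

\begin{proposition}\label{explicit}
Let $\dim Z=2k+1$. Suppose that outside $0$ the non-zero Koszul homology modules are Cohen--Macaulay of this dimension. Then $M(\ff)$ has finite length, and
\[
M(\ff)\cong H^k_\m(K_k/\partial K_{k+1}).
\]
For $k=0$ the hypothesis is automatic, and we recover $M$ with the pairing $B$.
\end{proposition}

\begin{proof}
Let $X$ be the quotient complex $K_k/\partial K_{k+1}\to K_{k-1}\to\dots\to K_0$. The kernel of $K\to X$ has cohomology in degrees $\le-k-1$, of dimension $\le2k+1$. So it lies in $\sD^{\le-1/2}$, and $M(\ff)=X^{[0]}$.

By hypothesis $H^i(\DD X)$ has finite length for $i\ge-k$. The same argument, applied to $\DD X$, gives $(\DD X)^{[0]}=H^0(\DD X)$. Dually, $X^{[0]}=H^0_\m(X)$. This equals $H^k_\m(K_k/\partial K_{k+1})$, because the free modules $K_i$ have local cohomology only in degree $n>k$.

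For $k=0$ we have $X=P/J$. The duality is then induced by $\DD X\to\DD K\cong K\to X$, which is the definition of $B$.
\end{proof}

Let $R(p)\subset\C^n$ be the space of values at $p$ of the relations $\sum a_if_i=0$. Its dimension is $r(p)$. We call $v$ \emph{transverse at $p$} if $\sum a_i(p)v_i\neq0$ for some relation. For $v=(0,\dots,0,1)$ this means that $h\in(f_1,\dots,f_{n-1})\cO_p$.

\begin{lemma}\label{generic}
Let $W$ be an analytic germ with $\dim\{p\in W:r(p)=r\}\le r$ for all $r$. Then a generic $v$ is transverse at all points of $W\setminus\{0\}$.
\end{lemma}

\begin{proof}
The pairs $(p,[v])\in W\times\PP^{n-1}$ for which $v$ is not transverse at $p$ form an analytic set of dimension at most $n-1$. Its components not contained in $\{0\}\times\PP^{n-1}$ meet $\{0\}\times\PP^{n-1}$ in a proper algebraic subset. Choose $v$ outside this subset.
\end{proof}

The first assertion of Theorem \ref{thmC} now follows from the next result.

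\begin{theorem}\label{higher}
If $M(\ff)$ has finite length and $v$ is transverse at all points of $Z\setminus\{0\}$, then $2\sigma(\ff)=\deg(\ff,v)+\deg(\ff,-v)$.
\end{theorem}

\begin{proof}
We use the notation of Section 2, and write $M=M(\ff)$. Put $Y=\tau^{\le1/2}K'$ and $A=K'^{[1/2]}$, with the natural maps $K'\leftarrow Y\to A$. The duality $\theta'$ induces an isomorphism $A\cong\DD A[-1]$, and the two have the same pull-back to $Y$. Hence the maps
\[
M\longleftarrow N_1:=Y\langle h\rangle^{[0]}\longrightarrow N_2:=A\langle h\rangle^{[0]}
\]
are compatible with the forms.

\emph{Step 1: $M$ and $N_2$ have the same signature.}
The triangle $K'\to K\to K'[1]$ gives maps $i:K'^{[0]}\to M$ and $j:M\to(K'[1])^{[0]}$. Under $\theta$ and $\theta'$ they are dual to each other, up to sign. Let $N_0\subset M$ be the image of $i$ in $\cA$. A submodule $N\subset M$ is killed by $j$ if and only if $K'^{[0]}\to M\to\DD N$ vanishes, that is, if and only if $N\perp N_0$. So $\ker j=N_0^\perp$.

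We have $\cH Y=\cH K'$ and $\cH(Y[1])=\cH(A[1])=0$. The long exact sequences of the three cones give
\[
\cH(Y\langle h\rangle)=\cH K'/h\cH K'=\ker\big(\cH K\to\cH(K'[1])\big),\qquad\cH(A\langle h\rangle)=A/hA .
\]
Every subobject of $M$ is torsion. So the torsion part $N_1$ of the first object is $\ker j$. The map from the first object to the second is an epimorphism. Its kernel is the image of $K'^{[0]}$, which is the torsion object $N_0$. Therefore $N_2=N_1/N_0=N_0^\perp/N_0$. This proves the claim.

\emph{Step 2: $N_2$ comes from a lattice.}
Let $\fa=(f_1,\dots,f_{n-1}):h$, with generators $a_1,\dots,a_m$. By transversality, $\fa+(h)$ contains a power of $\m$. So $C=V(\fa)$ has dimension at most one, and outside $0$ it equals $V(f_1,\dots,f_{n-1})\setminus Z$.

Let $\Lambda$ be the kernel in $\cA$ of $(a_1,\dots,a_m):A\to A^m$. Both $\Lambda$ and $A/\Lambda$ are torsion-free. Since $\fa$ kills $\Lambda$, it is a Cohen--Macaulay module supported on $C$, by (a). In particular $h$ is a non-zerodivisor on $\Lambda$.

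The elements $f_1,\dots,f_{n-1}$ act as zero on $K'$ in $\sD$, and hence on $A$. Thus $hA\subset\Lambda$. The quotient $\Lambda/hA$ is killed by $\fa+(h)$, so it has finite length. It is therefore the torsion part of $A/hA$, that is, $N_2=\Lambda/hA$. If $C\subset\{0\}$, then $\Lambda=0$ and both sides of the theorem vanish. Assume from now on that $C$ is a curve.

At the generic points of $C$ the complex $K'$ is the module $Q$, and $h$ is invertible. By (a) and the inclusion $hA\subset\Lambda$, both $A$ and $\Lambda$ localise to $Q$. So $\Lambda$ is a lattice. The duality of $A$ pulls back to the form $\rho(aa')$ on $\Lambda$, whence $\Lambda\subset\Lambda^*$. The surjection $\Lambda\langle h\rangle=\Lambda/h\Lambda\to N_2$ is compatible with the forms. Hence $\sigma(\ff)=\sig B_\Lambda$.

\emph{Step 3: $h\Lambda^*\subset\Lambda$.}
All terms of the triangle $\Lambda\to A\to A/\Lambda$ lie in $\sD^{[1/2]}$, and $\DD(-)[-1]$ preserves this category. The dual triangle is thus a short exact sequence in $\cA$. It gives an epimorphism $q:A\to\Lambda^*$, which localises to the identity of $Q$.

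The morphisms $hq$ and $A\xrightarrow{h}\Lambda\subset\Lambda^*$ agree after inverting $h$. As $\Hom(A,\Lambda^*)$ has no $h$-torsion, they are equal. Since $q$ is an epimorphism, $h\Lambda^*\subset\Lambda$.

Proposition \ref{lattice} now applies. As $h\ne0$ on every half-branch of $C$, Lemma \ref{polar} completes the proof.
\end{proof}

\section{Application to non-isolated hypersurface singularities}

Let $0\ne f\in\m^2$. Its critical locus $Z$ lies in $\{f=0\}$. For a unit vector $v$ put $\ell=\sum v_ix_i$. For $0<\alpha\ll a\ll\epsilon\ll1$ put
\[
S=\{\|x\|\le\epsilon,\ \ell=a\},\qquad\gamma(f,v)=\chi(S\cap\{f=0\})-\chi(S\cap\{f=-\alpha\}).
\]

\begin{theorem}[Dutertre {\cite[\S4]{Du}}]\label{dutertre}
For generic $v$ one has $\deg(\nabla f,v)=-\widetilde\chi(F_-)-\gamma(f,v)$.
\end{theorem}

In \cite{Du} the numbers $\deg(\nabla f,v)$ and $\gamma(f,v)$ are called $\lambda^+$ and $\gamma^{-,+}$. Note that $\deg(-\nabla f,v)=(-1)^n\deg(\nabla f,-v)$. Applying the theorem to $f$ and to $-f$ gives
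\begin{equation}\label{sum}
\deg(\nabla f,v)+\deg(\nabla f,-v)=E(f)-\gamma(f,v)-(-1)^n\gamma(-f,v).
\end{equation}

\subsection{Functions with one-dimensional critical locus}

\begin{proof}[Proof of Theorem \ref{thmB}]
For generic $v$, the restriction of $f$ to $\{\ell=0\}$ has an isolated complex critical point. So Theorem \ref{thmA} applies with $t=\ell$. Moreover $\{f=0\}\cap\{\ell=a\}$ is smooth along $\partial S$ and transverse to it.

On a branch of $(\nabla f)^{-1}(\C v)$ outside $Z$, the differential $df$ is a non-zero multiple of $d\ell$, so $f$ does not vanish. Hence the singular points of $S\cap\{f=0\}$ are exactly the points of the half-branches $b\subset Z$ on which $\ell>0$. By \eqref{arnold} at these points,
\[
\gamma(f,v)=\sum_{\ell|_b>0}\iota_b,\qquad\gamma(-f,v)=(-1)^{n-1}\sum_{\ell|_b>0}\iota_b .
\]
So \eqref{sum} becomes
\begin{equation}\label{top}
\deg(\nabla f,v)+\deg(\nabla f,-v)=E(f),
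\end{equation}
and Theorem \ref{thmA} gives the first formula. Theorem \ref{dutertre} for $v$ and $-v$ shows that the left side of \eqref{top} also equals $-2\widetilde\chi(F_-)-\sum\iota_b$. The other two formulas follow.
\end{proof}

For the second part of Theorem \ref{thmADE} we need deformations that point in the direction of the socle.

\begin{lemma}\label{socle}
Let $g\in\R\{y_1,\dots,y_m\}$ have a non-simple critical point of finite Milnor number $\mu$. There is a real deformation $G_s$ of $g$, with $G_s(0)=0$ and constant Milnor number at $0$, such that $\partial_sG_s$ generates the socle of the Milnor algebra of $G_s$ for all small $s$.
\end{lemma}

\begin{proof}
By the splitting lemma we may assume that $g$ has order at least three. Write $J_g$ for the Jacobian ideal.

\emph{Case 1: $g\notin J_g$.} Let $\mathcal P$ be the space of real polynomials of degree at most $\mu$. For $w\in\mathcal P$ near $1$, the function $wg$ has the same Milnor number $\mu$ and Tjurina number $\tau$ as $g$. The Milnor algebras of the $wg$ therefore form an analytic vector bundle, and $\mathcal P$ maps onto each fibre.

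The map $u\mapsto ug$ from $\mathcal P$ to this bundle has constant rank $\mu-\tau>0$. Its image is a non-zero ideal, so it contains the Hessian of $wg$, which generates the socle. Choose $u(w)\in\mathcal P$, analytic in $w$, such that $u(w)g$ is the class of this Hessian. Solve $dw_s/ds=u(w_s)$ with $w_0=1$, and put $G_s=w_sg$.

\emph{Case 2: $g\in J_g$.} By \cite{Sa1} there are complex coordinates in which $g$ is weighted homogeneous of degree $1$, with weights $0<w_i<1/2$. The socle has degree $c=m-2\sum w_i$, and $c\ge1$ because $g$ is not simple \cite{Sa2}. Let $\mathcal F$ be the ideal of complex germs of weighted order at least $c$.

We claim that $\mathcal F$ is invariant under complex conjugation. The real part $\xi$ of the Euler field satisfies $\xi g=g$. So $\xi$ differs from the Euler field by a combination of the fields $\partial_ig\,\partial_j-\partial_jg\,\partial_i$, and these raise the weighted order by $1-w_i-w_j>0$. Modulo a high power of the maximal ideal, $\mathcal F$ is therefore the sum of the generalised eigenspaces of $\xi$ with eigenvalue at least $c$. As $\xi$ is real, the claim follows.

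Hence there is a real $H\in\mathcal F$ that generates the socle. Put $G_s=g+sH$. For small $s$ this function is semi-quasihomogeneous with the same weights. Its Milnor number is $\mu$, and its Jacobian ideal contains all germs of weighted order greater than $c$ \cite[\S12]{AGV}. So $H$ lies in the socle for $G_s$. It is non-zero there, because its residue depends continuously on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmADE}]
(i) Along $b$ the transverse singularities form a $\mu$-constant family with critical value $0$. Such a deformation of a simple singularity is trivial \cite{AGV}. So $\dot g_b$ lies in the Jacobian ideal of $g_b$, and $\delta_b=0$.

(ii) Take $G$ from Lemma \ref{socle}. After replacing $s$ by $-s$ if necessary, $\partial_sG$ has positive residue. Since $\mu$ is constant, the equations $\partial_yf_\pm=0$ define the $t$-axis as a set, and $\partial_tf_\pm$ vanishes on it. Apply Theorem \ref{thmA} with $v=(0,\dots,0,1)$. Both degrees vanish. On both half-branches $\dot g_b=\pm2|t|\,\partial_sG$, so $\beta_p$ has rank one and $\delta_b=\pm1$. Thus $\sigma(f_\pm)=\pm1$.

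By the criterion of L\^e--Saito and Teissier \cite[Theorem 1.1]{Gr}, constancy of $\mu$ implies $|\partial_sG|\le\mathrm{const}\cdot\|\partial_yG\|$ near $0$. Hence $\nabla f_\pm$ is nowhere a non-zero multiple of a vector $v'$ close to $v$. Formula \eqref{top} for a generic such $v'$ gives $E(f_\pm)=0$.
\end{proof}

\begin{example}
For $f_\pm=x^4+y^4\pm t^2x^2y^2$ one finds $\sigma(f_\pm)=\pm1$. A radial rescaling in each plane $t=\mathrm{const}$ is a homeomorphism carrying $f_+$ to $f_-$. So $\sigma$ is not a topological invariant, and no formula for it in general can be purely topological.
\end{example}

\subsection{Holonomic functions}

For $\ff=\nabla f$, the relations are the vector fields that annihilate $f$. Straightening such fields one at a time gives coordinates $(y,z)$ near $p$, with $r=r(p)$ variables $z$, in which $f=g(y)$. They can be chosen real if $p$ is real. If $f$ is holonomic, then so is $g$, and the level set of $r$ in $Z$ through $p$ is the manifold $\{y=0\}$, with tangent space $R(p)$.

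Near $p$ the complex $K$ is the direct sum of $\binom rj$ copies of $\pi^*K(\nabla g)[j]$, for $0\le j\le r$. By (b) and (c) of Section 3 this has two consequences.
\begin{enumerate}
\item[(d)] Near $p$, the support of $M(\nabla f)$ is a product with the $z$-space.
\item[(e)] If $r$ is even, $\pi^*M(\nabla g)[r/2]$ is a direct summand of $M(\nabla f)$ at $p$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmC} for functions]
We use induction on $n$, the case $n=1$ being \eqref{arnold}. Define a constructible function $\varphi_f$ near $0\in\R^n$ as follows. At $p\in\{f=0\}$ its value is $1$ minus the Euler characteristic of the negative Milnor fibre at $p$. Elsewhere it is $0$. Put $e=\varphi_f+(-1)^n\varphi_{-f}$, so that $e(p)$ is the number $E$ of the germ of $f$ at $p$.

\emph{Step 1: $e$ vanishes outside $0$.}
Let $\mathrm D$ be the duality involution on constructible functions \cite[\S9.7]{KS}. For an open semianalytic set $U$, the value of $\mathrm D1_U$ at $p$ is $(-1)^n$ times the Euler characteristic of the intersection of $U$ with a small open ball around $p$. Thus
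\[
\varphi_f=1_{\{f\le0\}}-(-1)^n\mathrm D1_{\{f<0\}} .
\]
Applying $\mathrm D$, and using $1_{\{f\le0\}}=1-1_{\{f>0\}}$ and $\mathrm D1=(-1)^n$, gives $\mathrm D\varphi_f=(-1)^n\varphi_{-f}$. So $\mathrm De=e$.

Suppose that the support of $e$ has dimension $s>0$. Let $p\neq0$ be a general point of an $s$-dimensional part of it. Then $\mathrm De(p)=(-1)^se(p)$ and $e(p)\neq0$, so $s$ is even. Holonomicity gives $r(p)\ge s$. Near $p$ the function $e$ does not depend on $z$, so $r(p)\le s$. Hence $r(p)=s$ is even.

Now $M(\nabla f)$ vanishes at $p$, so $M(\nabla g)=0$ by (e). Since $s$ is even, $e(p)=E(g)$. By induction $E(g)=2\sigma(g)=0$, a contradiction.

\emph{Step 2: $\gamma(\pm f,v)=\int_S\varphi_{\pm f}\,d\chi$ for generic $v$.}
The set $S$ is compact. So $\chi(S\cap\{f=-\alpha\})$ is the Euler integral, over $S\cap\{f=0\}$, of the Euler characteristics of the local negative Milnor fibres of $f|_S$. It suffices to show that these fibres are homotopy equivalent to those of $f$.

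At regular points of $f$ one has $r=n-1$. Lemma \ref{generic} therefore applies to $W=\{f=0\}$, and $d\ell$ is non-zero on $R(p)$ for all $p\in W\setminus\{0\}$. So near an interior point of $S$, the function $f$ is the pull-back of $f|_S$ under a submersion.

The level sets of $r$ on $W\setminus\{0\}$ are manifolds transverse to $\{\ell=0\}$. Small spheres are transverse to the real parts of the resulting intersections. Thus $d\ell$ and $d\|x\|^2$ are independent on $R(p)$ whenever $p$ is real, $f(p)=\ell(p)=0$ and $\|p\|=\epsilon$. This condition is open, so it also holds on $\partial S\cap\{f=0\}$. Near such a point, $\ell$ and $\|x\|^2$ belong to a coordinate system in which $f$ depends on neither of them. The Milnor fibres are thus homotopy equivalent at boundary points too. The same argument applies to $-f$.

By the two steps, $\gamma(f,v)+(-1)^n\gamma(-f,v)=\int_Se\,d\chi=0$. Formula \eqref{sum} and Theorem \ref{higher} give $2\sigma(f)=E(f)$.
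\end{proof}

\begin{corollary}\label{classes}
The complex $M(\nabla f)$ has finite length, and \eqref{main} holds, in each of the following cases.

(i) The function $f$ is holonomic and all strata of $Z\setminus\{0\}$ have odd dimension.

(ii) The number $n$ is odd, and outside $0$ the equation $f=0$ defines a reduced complex hypersurface with normal crossings. If $Z\neq\{0\}$, then
\[
M(\nabla f)\cong H^k_\m\big(\Omega^{n-k}/df\wedge\Omega^{n-k-1}\big),\qquad k=(n-3)/2 .
\]
\end{corollary}

\begin{proof}
(i) Suppose that the support of $M(\nabla f)$ has a component of dimension $s>0$. By (a), $s$ is even. At a general point of this component, $r(p)\ge s$ by holonomicity and $r(p)\le s$ by (d). So $r(p)$ is even, contrary to the hypothesis.

(ii) Near a point $p\in Z\setminus\{0\}$ we have $f=y_1\cdots y_s$ with $s\ge2$, and $r(p)=n-s$. So $f$ is holonomic. The ideal $J$ is perfect of height two at $p$. By \cite{AH} its non-zero Koszul homology modules are Cohen--Macaulay of dimension $n-2=2k+1$. Apply Proposition \ref{explicit} to $K=(\Omega^\bullet,df\wedge)[n]$.
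\end{proof}

\begin{example}
Let $f$ be the determinant of a symmetric $3\times3$ matrix, so that $n=6$. It is Morse--Bott outside $0$, along the three-dimensional cone of matrices of rank one. The ideal $J$ is prime, so $H^0_\m(P/J)=0$. Each Milnor fibre is homotopy equivalent to the disjoint union of a point and $\PP^2(\R)$, so $E(f)=-2$. By Proposition \ref{explicit} and Corollary \ref{classes}, the module $M(\nabla f)=H^1_\m(\Omega^5/df\wedge\Omega^4)$ has signature $-1$.
\end{example}

\begin{remark}\label{sharp}
Theorem \ref{thmADE}(ii) shows that holonomicity cannot be omitted from Theorem \ref{thmC}. For the holonomic function $f=x_1^2$ on $\R^3$, one has $E=2$ at every point of a plane. So no sheaf with discrete support can satisfy \eqref{main} at all points, and the finite length hypothesis cannot be removed by a different choice of module.
\end{remark}

\subsection{Projective hypersurfaces}

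Let $n$ be odd, and let $f$ be homogeneous of even degree $d$. It defines a hypersurface $X\subset\PP^{n-1}$ and open sets $V_\pm=\{\pm f>0\}\subset\PP^{n-1}(\R)$. At an isolated real singular point $p$ of $X$, let $g_p$ be the germ of $f/\ell^d$, for a generic linear form $\ell$. Let $\delta(g_p)$ be the signature of the form $\Res(g_p\,aa')$ on its Milnor algebra. This form has rank $\mu_p-\tau_p$, so it vanishes at weighted homogeneous singularities.

\begin{corollary}\label{proj}
If $X$ has isolated singularities, then
\[
\sigma(f)=\chi(V_+)-\chi(V_-)+\sum_{p\in\mathrm{Sing}\,X(\R)}\delta(g_p).
\]
If $X$ is reduced with normal crossings, then $\sigma(f)=\chi(V_+)-\chi(V_-)$.
\end{corollary}

\begin{proof}
The fibres $F_\pm$ are homotopy equivalent to double covers of $V_\pm$. So $E(f)=2\chi(V_+)-2\chi(V_-)$, and the second statement follows from Corollary \ref{classes}(ii).

In the first case, each real singular point $p$ gives two half-branches $b$. As $d$ is even, $g_b$ is a positive multiple of $g_p$ on both, up to a linear change of coordinates. By Euler's identity, $\dot g_b=d\,g_b/|t|$ in the Milnor algebra. Hence $\delta_b=\delta(g_p)$, and Theorem \ref{thmB} applies.
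\end{proof}

\begin{example}
The sextic $f=(x^2+y^2)^3-4x^2y^2z^2$ is the counterexample to \eqref{main} given in \cite{vSW}. The set $V_-$ consists of four open discs, and $\chi(V_+)=0$. The only real singular point is $(0:0:1)$. There $g=(x^2+y^2)^3-4x^2y^2$. In the Milnor algebra, $g=-\frac43x^2y^2$ and the Hessian equals $-832x^2y^2$. So $\delta(g)=1$, which gives $\sigma(f)=-3$ while $E(f)=-8$. Up to sign, these are the values $3$ and $8$ found by computation in \cite{vSW}.
\end{example}

\section{Some open problems}

The results above are complete for one-dimensional zero sets. In higher dimension they leave three questions.

\medskip
$\bullet$ Suppose that $M(\ff)$ has finite length but $\ff$ is not holonomic. Is there an explicit correction term on the real link of $Z$ that extends $\sum\delta_b$?

\medskip
$\bullet$ If $M(\nabla f)$ has positive-dimensional support, the components of that support have even dimension. Can $E(f)$ be recovered from this self-dual complex together with data along those components?

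\medskip
$\bullet$ Let $\dim Z=2k+1$, and let $I$ be the saturation of $J$. Under their depth and genericity hypotheses, Eisenbud and Ulrich \cite{EU} show that $I^{k+1}/JI^k$ is self-dual. We expect it to be isometric to $M(\ff)$, but have not proved this.

\end{document}
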